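\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1 \rangle}

\begin{document}

\title{\sc A short proof of global Strichartz estimates for non~trapping metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bouclet--Tzvetkov global Strichartz estimates, endpoint included, for non trapping long range metrics on $\R^d$, $d\geq 2$. The microlocal analysis at infinity is replaced by pointwise bounds on one explicit family of approximate solutions and an absorption argument. The same proof removes the low frequency cutoff.
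\end{abstract}

\section{Introduction}

Let $G$ be a smooth Riemannian metric on $\R^d$, $d\geq 2$, let $\rho=(\det G)^{1/2}$, and let
$$
P=-\Delta_G=-\rho^{-1}\,\mathrm{div}\,(\rho\, G^{-1}\nabla\,\cdot\,).
$$
Under assumption \eqref{longrange} below, $P$ is self-adjoint on $L^2(\R^d,\rho\,dx)$ with domain $H^2$, and the measures $dx$ and $\rho\,dx$ define equivalent Lebesgue norms. We study the solutions $u(t)=e^{-itP}u_0$ of
$$
(\partial_t+iP)u=0,\qquad u(0)=u_0\in L^2(\R^d).
$$
For the flat metric, the propagator maps $L^1$ to $L^\infty$ with norm $O(|t|^{-d/2})$, and Strichartz estimates follow. For other metrics this bound may fail, since geodesics can refocus.

We make two assumptions. The metric is of long range type: for some $\nu>0$ and all $\alpha$,
\begin{equation}\label{longrange}
|\partial^\alpha(G(x)-\Id)|\leq C_\alpha\scal{x}^{-\nu-|\alpha|},\qquad \scal{x}=(1+|x|^2)^{1/2}.
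\end{equation}
We may and do take $\nu<1$. The second assumption is that
\begin{equation}\label{nontrapping}
\text{every non constant geodesic tends to infinity as } t\to\pm\infty .
\end{equation}
Let $E_0>0$, and let $f_{\rm ac}\in C^\infty(\R)$ be supported in $[E_0,\infty)$ and equal to $1$ near $+\infty$. Our purpose is to give a simple proof of the following theorem of Bouclet and Tzvetkov \cite[Theorem 1.1]{BT2}.

\begin{theo}\label{main}
Assume \eqref{longrange} and \eqref{nontrapping}, and let
\begin{equation}\label{admissible}
\frac2p+\frac dq=\frac d2,\qquad p\geq2,\qquad (p,q)\neq(2,\infty).
\end{equation}
There is a constant $C$ such that
\begin{equation}\label{strichartz}
\|e^{-itP}f_{\rm ac}(P)u_0\|_{L^p(\R;L^q(\R^d))}\leq C\|u_0\|_{L^2(\R^d)},\qquad u_0\in L^2(\R^d).
\end{equation}
\end{theo}

A few more lines will show that $f_{\rm ac}(P)$ can be omitted in \eqref{strichartz}, for every $d\geq2$. The contribution of this paper is the proof rather than this extension. Estimates without cutoff were obtained by Tataru \cite{Ta} for small perturbations, and by Marzuola, Metcalfe and Tataru \cite{MMT} for large ones, under a condition at zero energy. On asymptotically conic manifolds of dimension $d\geq 3$ they are due to Hassell and Zhang \cite{HZ} and to Bouclet and Mizutani \cite{BM}.

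In these proofs, the main work is done near spatial infinity. In \cite{BT2,BM} it involves a pseudo-differential calculus, the Isozaki--Kitada parametrix, bounds on powers of the resolvent and microlocal propagation estimates. The papers \cite{Ta,MMT} combine a parametrix built with the FBI transform and sharp local smoothing estimates, and \cite{HZ} uses a microlocal description of the spectral measure. Our argument uses none of these tools. On the other hand, it does not address the rough or time dependent coefficients of \cite{Ta,MMT}, nor the more general ends of \cite{HZ,BM}.

We quote three standard results, stated in Section~\ref{tools}: the Keel--Tao theorem, the Gaussian heat kernel bound with the multiplier theorem it implies, and the non trapping bound for the first power of the resolvent. The last one, which is also quoted in \cite{BT2}, serves only to estimate the solution on a compact set. The analysis at infinity uses no resolvent estimate and no form of local energy decay.

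Let us describe that analysis. After rescaling, the solution $u$ has frequency about $1$. For each point $y$ far from the origin, we write down an approximate solution $\psi_y(t)$, $t\geq0$, which starts as a bump at $y$ and moves away from the origin. It is the free solution up to a fixed time $T$, and a spherical wave in normal coordinates centered at $y$ afterwards. The bound $|\psi_y(t)|\leq Ct^{-d/2}$ can be read off from the formula. The argument then rests on two observations.
\begin{itemize}
\item We correct $\psi_y$ to an exact solution by integrating the error \emph{from $t=+\infty$}. The correction then decays in time by unitarity alone. This gives the dispersive estimate with no stationary phase and no estimate on derivatives in $y$.
\item The correction changes the initial bump, which produces an error term in the Strichartz estimate. This term is an average of time translates of $u$ against a kernel with \emph{small $L^1$ norm in space-time}. It is therefore absorbed by the left hand side, at the endpoint as well.
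\end{itemize}

Several ingredients are borrowed. Pairing the solution with an outgoing parametrix is the strategy of \cite{Ta}, where the errors are controlled by local smoothing. Proving dispersion for one sign of time and taking adjoints is an idea of \cite{BT1,BT2}. The spherical wave is the classical ansatz of Hadamard and Minakshisundaram--Pleijel \cite{MP}; see \cite{HW} for the Schr\"odinger equation. Integration from infinity is Cook's method \cite{Co}. On compact sets we use the time slicing of \cite{ST,BGT}. Testing against approximate solutions is also the principle of the wave packet method of \cite{IT}, applied in \cite{OPT} to pointwise asymptotics for variable coefficients.

Section~\ref{tools} collects the quoted results. In Section~\ref{reduction} we reduce the theorem to one inequality at fixed frequency. The functions $\psi_y$ are constructed in Section~\ref{waves}, and that inequality is proved in Section~\ref{final}.

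\section{Functional calculus and smoothing estimates}\label{tools}

We fix $(p,q)$ satisfying \eqref{admissible}, so that $2\leq q<\infty$, and write $L^pL^q$ for $L^p(\R;L^q(\R^d))$. The norm of an operator from $L^a$ to $L^b$ is denoted by $\|\cdot\|_{a\to b}$. For $h>0$, we say that $u=e^{-itP}u_0$ is a \emph{solution at scale $h$} if $u_0=\one_{[1/4,4]}(h^2P)u_0$.

We first recall the theorem of Keel and Tao \cite[Theorem 1.2]{KT}. If the operators $U(t)$, from a Hilbert space to $L^2(Z)$, satisfy $\|U(t)\|\leq C_0$ and $\|U(t)U(s)^*\|_{1\to\infty}\leq C_0|t-s|^{-d/2}$, then
\begin{equation}\label{keeltao}
\|U(t)f\|_{L^p(\R;L^q(Z))}\leq C(C_0,d,q)\|f\|.
\end{equation}

Next, if $\Lambda^{-1}\leq G\leq\Lambda$, the heat kernel satisfies (see \cite{SC})
\begin{equation}\label{heat}
0\leq e^{-tP}(x,y)\leq Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad t>0,\quad C=C(d,\Lambda).
\end{equation}
By \cite[Theorem 3.1]{DOS}, this implies, for smooth $b$ on $(0,\infty)$ and $1<r<\infty$, that
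\begin{equation}\label{mikhlin}
\|b(P)\|_{r\to r}\lesssim\max_{k\leq d+1}\ \sup_{s>0}|s^kb^{(k)}(s)| .
\end{equation}
Note that $\ker P=\{0\}$. Fix a real $\beta\in C_0^\infty((1/4,4))$ with $\sum_{h\in2^\Z}\beta(h^2s)^2=1$ for $s>0$. The following consequences are standard.

\begin{lemm}\label{calculus}
{\rm (i)} If $\varphi\in C_0^\infty((0,\infty))$, the kernel of $\varphi(P)$ is bounded by $C\scal{x-y}^{-d-1}$, where $C$ depends only on $d,\Lambda,\varphi$. In particular $\|\varphi(P)\|_{a\to b}\leq C$ for $1\leq a\leq b\leq\infty$.

{\rm (ii)} For all $u_0\in L^2$,
\begin{equation}\label{LP}
\|e^{-itP}u_0\|_{L^pL^q}^2\lesssim\sum_{h\in2^\Z}\|e^{-itP}\beta(h^2P)u_0\|_{L^pL^q}^2 .
\end{equation}
\end{lemm}

\begin{proof}
(i) Write $\varphi(P)=e^{-P}F(\sqrt P)e^{-P}$ with $F\in C_0^\infty(\R)$ even. As in \cite{CGT}, the formula $F(\sqrt P)=(2\pi)^{-1}\int\hat F(t)\cos(t\sqrt P)\,dt$ and the finite speed of propagation give
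$$
\|\one_{Q_j}F(\sqrt P)\one_{Q_k}\|_{2\to2}\leq C\scal{j-k}^{-d-1},\qquad Q_j=j+[0,1)^d,\quad j,k\in\Z^d .
$$
By \eqref{heat}, $\|e^{-P}(\cdot,x)\|_{L^2(Q_j)}\leq Ce^{-|x-j|^2/C}$. Summing over $j,k$ gives the kernel bound, and Young's inequality gives the operator bounds.

(ii) Let $Sf=(\sum_h|\beta(h^2P)f|^2)^{1/2}$. By \eqref{mikhlin} for the sums $\sum_h\pm\beta(h^2s)$ and Khintchine's inequality, $\|Sg\|_{L^{q'}}\lesssim\|g\|_{L^{q'}}$. Since $|(f,g)|\leq\int Sf\,Sg\,\rho\,dx$, we get $\|f\|_{L^q}\lesssim\|Sf\|_{L^q}$. We conclude by Minkowski's inequality, as $p,q\geq2$.
\end{proof}

Finally, under \eqref{longrange} and \eqref{nontrapping}, for each $E>0$ one has
\begin{equation}\label{resolvent}
\|\scal{x}^{-1}(P-\lambda\pm i\delta)^{-1}\scal{x}^{-1}\|_{2\to2}\leq C_E\lambda^{-1/2},\qquad\lambda\geq E,\quad0<\delta\leq1 .
\end{equation}
For large $\lambda$, see \cite{Ro}. On compact subsets of $(0,\infty)$ this is the limiting absorption principle \cite{Mo,JMP}, since $P$ has no positive eigenvalue \cite{KoT}. By Kato's theory of smooth operators \cite{Ka}, \eqref{resolvent} implies that, for each $h_0>0$, solutions at scale $h\leq h_0$ satisfy
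\begin{equation}\label{smoothing}
\|\scal{x}^{-1}u\|_{L^2L^2}\leq C_{h_0}h^{1/2}\|u_0\|_{L^2}.
\end{equation}
The non trapping assumption enters only through this estimate.

\section{Reduction to an estimate at fixed frequency}\label{reduction}

Set $N=3d$, $m=2N+3$ and
$$
[G]=\max_{|\alpha|\leq m+1}\ \sup_x\ \scal{x}^{\nu+|\alpha|}|\partial^\alpha(G(x)-\Id)| .
$$
Let $\mathcal M_\Lambda$ be the set of metrics satisfying \eqref{longrange}, $\Lambda^{-1}\leq G\leq\Lambda$ and $[G]\leq\Lambda$. These metrics may have trapped geodesics. The next proposition is the main step.

\begin{prop}\label{key}
There exist $\eps,C,h_1>0$, depending only on $d,\nu,q,\Lambda$, such that for all $G\in\mathcal M_\Lambda$, all $h>0$ and all solutions $u$ at scale $h$,
\begin{equation}\label{keyestimate}
\|u\|_{L^pL^q}\leq C\|u_0\|_{L^2}+C\|\one_\Omega u\|_{L^pL^q},\qquad\Omega=\{x\ ;\ [G]\scal{x}^{-\nu}>\eps\}.
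\end{equation}
If $h\geq h_1$, the last term can be omitted.
\end{prop}

We assume it in this section and deduce the theorem. The set $\Omega$ is bounded, and it is empty when $[G]\leq\eps$. Since any metric is almost flat on a small ball, the proposition also provides the local estimate that we need.

\begin{lemm}\label{local}
Each $x_0\in\R^d$ has a bounded open neighborhood $\mathcal O$ such that
$$
\|v\|_{L^pL^q}\lesssim\|(\partial_t+iP)v\|_{L^1L^2},\qquad v\in C_0^\infty(\R\times\mathcal O).
$$
\end{lemm}

\begin{proof}
Set $x=x_0+\delta G(x_0)^{-1/2}x'$ and $t=\delta^2t'$. Then $\partial_t+iP=\delta^{-2}(\partial_{t'}-i\Delta_{\tilde G})$, where
$$
\tilde G(x')=G(x_0)^{-1/2}G(x)G(x_0)^{-1/2}.
$$
Let $G'=\Id+\kappa(\tilde G-\Id)$, with $\kappa\in C_0^\infty(\R^d)$ real and equal to $1$ on the unit ball. We have $[G']=O(\delta)$. Fix $\delta$ so small that $G'\in\mathcal M_2$ and that the corresponding set $\Omega$ is empty. By \eqref{keyestimate} and \eqref{LP}, $e^{it\Delta_{G'}}$ maps $L^2$ to $L^pL^q$. The result follows, with $\mathcal O=\{|x'|<1\}$, from Duhamel's formula and Minkowski's inequality.
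\end{proof}

\begin{lemm}\label{compact}
Assume \eqref{longrange} and \eqref{nontrapping}, and let $h_0>0$. Then $\|\one_\Omega u\|_{L^pL^q}\lesssim\|u_0\|_{L^2}$, uniformly for solutions at scale $h\leq h_0$.
\end{lemm}

\begin{proof}
By a finite partition of unity, it suffices to estimate $\zeta u$, where $\zeta\in C_0^\infty(\mathcal O)$ and $\mathcal O$ is as in Lemma~\ref{local}. Let $\kappa\in C_0^\infty((-1,2))$ equal $1$ on $[0,1]$. As $u$ is smooth, that lemma applies to $\kappa(t/h-n)\zeta u$ for $n\in\Z$. With the Cauchy--Schwarz inequality in time, it gives
$$
\|\zeta u\|_{L^p([nh,(n+1)h];L^q)}\lesssim h^{-1/2}\big\||u|+h|\nabla u|\big\|_{L^2([(n-1)h,(n+2)h]\times\mathcal O)}.
$$
An integration by parts in $(Pu,\scal{x}^{-2}u)$ shows that, for $h\leq h_0$,
$$
h\|\scal{x}^{-1}\nabla u(t)\|_{L^2}\lesssim\|\scal{x}^{-1}u(t)\|_{L^2}+\|\scal{x}^{-1}h^2Pu(t)\|_{L^2}.
$$
Summing over $n$ and using $\ell^2\subset\ell^p$, we obtain
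$$
\|\zeta u\|_{L^pL^q}\lesssim h^{-1/2}\big(\|\scal{x}^{-1}u\|_{L^2L^2}+\|\scal{x}^{-1}h^2Pu\|_{L^2L^2}\big).
$$
Both $u$ and $h^2Pu$ are solutions at scale $h$, so \eqref{smoothing} completes the proof.
\end{proof}

Proposition~\ref{key} and Lemma~\ref{compact} give $\|u\|_{L^pL^q}\lesssim\|u_0\|_{L^2}$ at all scales $h\leq h_0$. We take $h_0=2E_0^{-1/2}$, so that $\beta(h^2P)f_{\rm ac}(P)=0$ for $h>h_0$. Then \eqref{LP} and the identity $\sum_h\beta(h^2P)^2=1$ yield Theorem~\ref{main}. If we take $h_0=h_1$ instead, the last assertion of Proposition~\ref{key} covers the remaining scales, and we obtain \eqref{strichartz} without $f_{\rm ac}(P)$.

\section{Outgoing approximate solutions}\label{waves}

From now on $G\in\mathcal M_\Lambda$ and $h>0$ are arbitrary, and we work with
$$
G_h(x)=G(hx),\qquad\rho_h(x)=\rho(hx),\qquad P_h=-\Delta_{G_h}.
$$
Thus $\Lambda^{-1}\leq G_h\leq\Lambda$ and
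\begin{equation}\label{rescaled}
|\partial^\alpha(G_h(x)-\Id)|\leq[G]\,h^{|\alpha|}\scal{hx}^{-\nu-|\alpha|},\qquad|\alpha|\leq m+1 .
\end{equation}
Unless indicated by a subscript, constants depend only on $d,\nu,q,\Lambda$ and on the fixed balls and cutoff functions. In particular they are independent of $G$ and $h$, and of the parameters $y,\eps,\eta,T$ below.

Fix $\xi_0\neq0$. Let $B$, $2B$, $3B$ be the open balls with center $\xi_0$ and radii $r,2r,3r$, where $r=|\xi_0|/10$. Fix a real $\chi\in C_0^\infty(B)$, and let $\check\chi(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\chi(\xi)\,d\xi$. We consider points $y$ in
$$
Z=\{y\in\R^d\ ;\ [G]\scal{hy}^{-\nu}\leq\eps,\ \ y\cdot\xi_0\geq0\},
$$
and we measure errors in the norm
$$
\|f\|_{(y)}=\int\scal{x-y}^{d+1}|f(x)|\,dx .
$$

\begin{prop}\label{outgoing}
Let $\eta>0$. If $\eps$ is small enough, independently of $G$ and $h$, then for each $y\in Z$ there is $\psi_y\in C^1([0,\infty);L^2)\cap C([0,\infty);H^2)$ such that, with $e_y=(\partial_t+iP_h)\psi_y$,
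\begin{equation}\label{three}
\psi_y(0)=\check\chi(\cdot-y),\qquad\|\psi_y(t)\|_{L^\infty}\leq Ct^{-d/2},\qquad\|e_y(t)\|_{(y)}\leq\eta\scal{t}^{-d-1}.
\end{equation}
The functions $\psi_y(t,x)$ and $e_y(t,x)$ are continuous in $(t,x,y)$.
\end{prop}

We first show that outgoing geodesics are almost straight. Let $\exp_y$ be the exponential map of $G_h$, and let $g(z)$ be the pullback of $G_h$ by $z\mapsto\exp_y(G_h(y)^{-1/2}z)$. For $t>0$, define $X_t$ and $g_t$ by
\begin{align*}
y+2tX_t(v)&=\exp_y\big(2t\,G_h(y)^{-1/2}v\big),\\
g_t(v)&=g(2tv)=dX_t(v)^{\top}\,G_h(y+2tX_t(v))\,dX_t(v).
\end{align*}

\begin{lemm}\label{geodesics}
If $\eps$ is small enough, then for all $y\in Z$ and $t>0$,
$$
\|X_t-\mathrm{id}\|_{C^m(2B)}+\|g_t-\Id\|_{C^{m-1}(2B)}\leq C\eps .
$$
\end{lemm}

\begin{proof}
Since $y\cdot\xi_0\geq0$, we have $|y+2t\xi_0|\geq\max(|y|,2t|\xi_0|)$. Hence $|y+2tv|\geq\frac7{10}|y+2t\xi_0|\gtrsim|y|+t$ for $v\in3B$. If $\Gamma$ denotes the Christoffel symbols of $G_h$, \eqref{rescaled} then gives
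\begin{align}
\|G_h(y+2t\,\cdot)-\Id\|_{C^m(3B)}&\leq C\eps,\label{metriccone}\\
\|\Gamma(y+2t\,\cdot)\|_{C^m(3B)}&\leq C\gamma(t),\qquad\gamma(t):=[G]\,h\scal{h(|y|+t)}^{-1-\nu}.\label{gammacone}
\end{align}
Indeed, each derivative in $v$ costs a factor $ht\scal{h(|y|+t)}^{-1}\leq1$. Moreover $\int_0^\infty\gamma\leq C[G]\scal{hy}^{-\nu}\leq C\eps$. With $V_t=\partial_t(tX_t)$, the geodesic equation reads
$$
X_t=\frac1t\int_0^tV_s\,ds,\qquad V_t=G_h(y)^{-1/2}v-2\int_0^t\Gamma(y+2sX_s)(V_s,V_s)\,ds .
$$
Suppose that $\|V_s-\mathrm{id}\|_{C^m(2B)}\leq r$ for $s\leq t$. The same bound then holds for $X_s$, so $X_s(2B)\subset3B$. By \eqref{gammacone} and the chain rule, $\|V_t-\mathrm{id}\|_{C^m(2B)}\leq C\eps+C\int_0^t\gamma\leq C'\eps$. If $C'\eps<r$, this bound holds for all $t$ by continuity. The estimate for $X_t$ follows by averaging, and the one for $g_t$ then follows from \eqref{metriccone}.
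\end{proof}

For small $\eps$, $X_t$ is therefore a diffeomorphism from the convex set $2B$ onto an open set lying between $B$ and $3B$. Set
$$
\mu_t=(\det g_t)^{1/2},\qquad A_t=\mu_t^{1/2}\,\Delta_{g_t}\,\mu_t^{-1/2}.
$$
The coefficients of the second order operator $A_t-\Delta$ are $O(\eps)$ in $C^{2N}(2B)$, uniformly in $t$. For a function $w(t,v)$ supported in $\{v\in\mathrm{supp}\,\chi\}$, define
\begin{equation}\label{ansatz}
(Jw)\big(t,y+2tX_t(v)\big)=(4\pi it)^{-d/2}e^{it|v|^2}\mu_t(v)^{-1/2}w(t,v),\qquad v\in2B,
\end{equation}
and $Jw=0$ elsewhere. Since $|x-y|\lesssim t$ on the support of $Jw$, we have, for $t\geq1$,
\begin{equation}\label{Jbounds}
\|Jw(t)\|_{L^\infty}\lesssim t^{-d/2}\|w(t)\|_{L^\infty},\qquad\|Jw(t)\|_{(y)}\lesssim t^{3d/2+1}\|w(t)\|_{L^\infty}.
\end{equation}

\begin{lemm}\label{conjugation}
If $w$ is $C^1$ in $t$ and $C^2$ in $v$, then $(\partial_t+iP_h)Jw=J\big(\partial_tw-\frac i{4t^2}A_tw\big)$.
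\end{lemm}

\begin{proof}
We compute locally in the normal coordinates $z=2tv$, which do not depend on time. Up to a constant factor, $Jw=e^{i\phi}a$, where
$$
\phi=\frac{|z|^2}{4t},\qquad a=t^{-d/2}\mu(z)^{-1/2}w\Big(t,\frac z{2t}\Big),\qquad\mu=(\det g)^{1/2}.
$$
The Gauss lemma says that $g(z)z=z$. Therefore $\nabla_g\phi=z/(2t)$, $\partial_t\phi+|\nabla_g\phi|_g^2=0$ and $\Delta_g\phi=(d+z\cdot\partial_z\log\mu)/(2t)$. It follows that
$$
e^{-i\phi}(\partial_t-i\Delta_g)(e^{i\phi}a)=\Big(\partial_t+\frac zt\cdot\partial_z+\frac{d+z\cdot\partial_z\log\mu}{2t}\Big)a-i\Delta_ga .
$$
The first term on the right equals $t^{-d/2}\mu^{-1/2}(\partial_tw)(t,z/2t)$. In the variable $v$, $\Delta_g$ becomes $(2t)^{-2}\Delta_{g_t}$, which gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{outgoing}]
$\bullet$ \emph{Large times.} Define
$$
w_0=\chi,\qquad w_{j+1}(t)=-i\int_t^\infty A_sw_j(s)\,\frac{ds}{4s^2},\qquad w=w_0+\dots+w_N .
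$$
These functions are supported in $\mathrm{supp}\,\chi$. With $\Delta$ in place of $A_s$, the same recursion gives $w_j^\flat=\frac1{j!}\big(\frac{-i\Delta}{4t}\big)^j\chi$. By induction,
\begin{equation}\label{wj}
\|w_j(t)-w_j^\flat(t)\|_{C^{2(N-j)+2}}\leq C\eps\,t^{-j},\qquad0\leq j\leq N .
\end{equation}
Let $\psi^1=Jw$. By Lemma~\ref{conjugation}, $(\partial_t+iP_h)\psi^1=-\frac i{4t^2}J(A_tw_N)$. Since $N=3d$ and $d\geq2$, \eqref{Jbounds} and \eqref{wj} yield, for $t\geq1$,
\begin{equation}\label{large}
\|\psi^1(t)\|_{L^\infty}\lesssim t^{-d/2},\qquad\|(\partial_t+iP_h)\psi^1(t)\|_{(y)}\lesssim t^{3d/2-N-1}\leq t^{-d-2}.
\end{equation}

\medskip\noindent
$\bullet$ \emph{Bounded times.} Let $T\geq1$, and let $\psi^0(t)=e^{it\Delta}\check\chi(\cdot-y)$ be the free solution. It is $O(t^{-d/2})$ in $L^\infty$, and $(\partial_t+iP_h)\psi^0=i(P_h+\Delta)\psi^0$. We have
$$
\frac h{\scal{hx}}\leq\frac1{|x|},\qquad\frac{\scal{hy}}{\scal{hx}}\leq1+\frac{|x-y|}{|x|}\leq\scal{x-y}(1+|x|^{-1}).
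$$
By \eqref{rescaled}, the coefficients of $P_h+\Delta$ are thus bounded by
$$
C[G]\scal{hx}^{-\nu}(1+|x|^{-1})\leq C\eps\scal{x-y}^\nu(1+|x|^{-1})^{1+\nu}.
$$
The last factor has uniformly bounded integrals over unit balls, because $1+\nu<d$. As $\psi^0(t,y+\cdot)$ stays in a bounded subset of the Schwartz space for $0\leq t\leq2T$, we obtain
\begin{equation}\label{small}
\|(\partial_t+iP_h)\psi^0(t)\|_{(y)}\leq C_T\,\eps,\qquad0\leq t\leq2T .
\end{equation}

\medskip\noindent
$\bullet$ \emph{Matching.} The explicit kernel of $e^{it\Delta}$ gives
$$
\psi^0(t,y+2tv)=(4\pi it)^{-d/2}e^{it|v|^2}\big(e^{-i\Delta/(4t)}\chi\big)(v),\qquad v\in\R^d .
$$
Define $\psi^\flat$ by the same formula, with $e^{-i\Delta/(4t)}\chi$ replaced by its Taylor polynomial $w_0^\flat+\dots+w_N^\flat$. For $t\geq1$ the Taylor remainder is $O(t^{-N-1})$ in the Schwartz space, so that
$$
\|\psi^0(t)-\psi^\flat(t)\|_{(y)}\lesssim t^{3d/2-N}\leq t^{-d-1}.
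$$
Both $\psi^\flat(t)$ and $\psi^1(t)$ vanish outside $y+2tX_t(2B)$. At the point $y+2tX_t(v)$, and for $1\leq t\leq2T$, they differ by at most $C_T\eps$. This follows from \eqref{ansatz} and \eqref{wj}, since $X_t(v)=v+O(\eps)$ and $\mu_t=1+O(\eps)$. Hence
\begin{equation}\label{match}
\|\psi^0(t)-\psi^1(t)\|_{(y)}\leq Ct^{-d-1}+C_T\,\eps,\qquad T\leq t\leq2T .
\end{equation}
Now fix $\theta\in C^\infty(\R)$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$
\psi_y(t)=\theta(t/T)\psi^0(t)+(1-\theta(t/T))\psi^1(t).
$$
The first two properties in \eqref{three}, the regularity and the continuity in $y$ are clear from the construction. The error $e_y$ is the sum of the cut off errors of $\psi^0$ and $\psi^1$ and of $T^{-1}\theta'(t/T)(\psi^0-\psi^1)$. By \eqref{large}, \eqref{small} and \eqref{match},
$$
\|e_y(t)\|_{(y)}\leq(CT^{-1}+C_T\,\eps)\scal{t}^{-d-1},\qquad t\geq0 .
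$$
We choose first $T$ large and then $\eps$ small.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

By Section~\ref{reduction}, only Proposition~\ref{key} remains to be proved. Replace $u(t,x)$ by $u(h^2t,hx)$. By \eqref{admissible}, all terms of \eqref{keyestimate} scale in the same way. We may thus assume that
$$
u(t)=e^{-itP_h}u_0,\qquad u_0=\one_{[1/4,4]}(P_h)u_0,
$$
provided we replace $\Omega$ by the complement $Y^c$ of $Y=\{y\ ;\ [G]\scal{hy}^{-\nu}\leq\eps\}$.

Fix a real $\varphi\in C_0^\infty((0,\infty))$ equal to $1$ on $[1/4,4]$, and let $\Phi=\varphi(P_h)$, so that $\Phi u=u$. Lemma~\ref{calculus}(i) applies to $P_h$ uniformly in $G$ and $h$. Since we are going to absorb terms, we use the norm
$$
\|F\|_{S}=\sup_{\tau\in\R}\|F\|_{L^p([\tau,\tau+\ell];L^q(\R^d))},
$$
where $0<\ell<\infty$. It is invariant under time translations, and $\|u\|_S$ is finite because $\Phi$ maps $L^2$ to $L^q$. No constant will depend on $\ell$.

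\begin{prop}\label{exterior}
Let $\chi$ be as in Section~\ref{waves} and let $0<\eta\leq1$. If $\eps$ is small enough, then
$$
\|\one_Y\chi(D)(\rho_hu)\|_S\leq C\|u_0\|_{L^2}+C\eta\|u\|_S,
$$
with $C$ independent of $\eta$ and $\eps$.
\end{prop}

\begin{proof}
It suffices to prove this with $Z$ in place of $Y$. Indeed, the part of $Y$ where $y\cdot\xi_0\leq0$ is then covered by applying the result to $-\xi_0$, $\chi(-\,\cdot)$ and the solution $\overline{u(-t)}$.

With the notation of Proposition~\ref{outgoing}, define, for $t\geq0$ and $f\in L^1(Z)\cap L^2(Z)$,
$$
K(t)f=\int_Z\Phi\psi_y(t)\,f(y)\,dy,\qquad R(t)f=\int_Z\Phi e_y(t)\,f(y)\,dy .
$$
Adjoints will be taken with respect to $dy$ on $Z$ and $\rho_h\,dx$ on $\R^d$. By Lemma~\ref{calculus}(i) and Peetre's inequality, $|\Phi F(x)|\lesssim\scal{x-y}^{-d-1}\|F\|_{(y)}$ for any function $F$. Hence, by \eqref{three} and Young's inequality,
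\begin{equation}\label{KR}
\|K(0)\|_{a\to b}\lesssim1,\qquad\|R(t)\|_{a\to b}\lesssim\eta\scal{t}^{-d-1},\qquad1\leq a\leq b\leq\infty,
\end{equation}
and the same bounds hold for the adjoints. Also, $\|K(t)\|_{1\to\infty}\lesssim t^{-d/2}$, since $\Phi$ is bounded on $L^\infty$. By \eqref{KR}, the operator
\begin{equation}\label{W}
W=K(0)+\int_0^\infty e^{isP_h}R(s)\,ds
\end{equation}
satisfies $\|W\|_{2\to2}\lesssim1$. Since $\partial_t(e^{itP_h}\Phi\psi_y)=e^{itP_h}\Phi e_y$, we have
$$
e^{-itP_h}W=K(t)+\int_t^\infty e^{i(s-t)P_h}R(s)\,ds,\qquad t\geq0 .
$$
The integrand is unchanged if we apply $\tilde\varphi(P_h)$ to it, where $\tilde\varphi\in C_0^\infty((0,\infty))$ and $\tilde\varphi\varphi=\varphi$. As $\tilde\varphi(P_h)$ maps $L^2$ to $L^\infty$, the $L^1\to L^\infty$ norm of the integrand is at most $C\|R(s)\|_{1\to2}\lesssim\scal{s}^{-d-1}$. Therefore
\begin{equation}\label{half}
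\|e^{-itP_h}W\|_{1\to\infty}\lesssim t^{-d/2},\qquad t>0 .
\end{equation}
Using \eqref{W} once more,
$$
W^*e^{-itP_h}W=K(0)^*e^{-itP_h}W+\int_0^\infty R(s)^*e^{-i(t+s)P_h}W\,ds .
$$
For $t>0$, only times $t+s\geq t$ occur on the right. Thus \eqref{half} and the $L^\infty\to L^\infty$ bounds on $K(0)^*$ and $R(s)^*$ give
$$
\|W^*e^{-itP_h}W\|_{1\to\infty}\lesssim|t|^{-d/2}
$$
for $t>0$, and then for $t<0$ by taking adjoints. We may now apply \eqref{keeltao} to $U(t)=W^*e^{-itP_h}$, and we get $\|W^*u\|_{L^p(\R;L^q(Z))}\lesssim\|u_0\|_{L^2}$.

Finally, $K(0)^*u(t)=\chi(D)(\rho_hu(t))$ on $Z$, because $\Phi u=u$ and $\chi$ is real. The adjoint of \eqref{W} then reads
$$
\chi(D)(\rho_hu(t))=W^*u(t)-\int_0^\infty R(s)^*u(t+s)\,ds\qquad\text{on }Z .
$$
By Minkowski's inequality and translation invariance, the $S$ norm of the last term is at most $\int_0^\infty\|R(s)^*\|_{q\to q}\,ds\,\|u\|_S\lesssim\eta\|u\|_S$.
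\end{proof}

It remains to check that finitely many cutoffs $\chi(D)$ capture most of $\rho_hu$.

\begin{lemm}\label{annulus}
There is a real $\chi_0\in C_0^\infty(\R^d\setminus0)$, depending only on $d,\nu,q,\Lambda$, such that
$$
\|(1-\chi_0(D))(\rho_h\Phi f)\|_{L^q}\leq\tfrac14\|\rho_hf\|_{L^q},\qquad f\in L^q .
$$
\end{lemm}

\begin{proof}
Take $\chi_0(\xi)=\kappa(\delta\xi)-\kappa(\xi/\delta)$, with $\kappa\in C_0^\infty(\R^d)$ real and equal to $1$ near $0$. Then
$$
|1-\chi_0(\xi)|\lesssim\delta\,(|\xi|+|\xi|^{-1}).
$$
Let $f\in L^2$. Since $\|\nabla\rho_h\|_{L^d}=\|\nabla\rho\|_{L^d}\lesssim1$, H\"older's inequality and Lemma~\ref{calculus}(i) give
$$
\|\nabla(\rho_h\Phi f)\|_{L^2}\lesssim\|P_h^{1/2}\Phi f\|_{L^2}+\|\Phi f\|_{L^{2d/(d-2)}}\lesssim\|f\|_{L^2},
$$
where $2d/(d-2)=\infty$ if $d=2$. Moreover $\rho_h\Phi f=-\mathrm{div}(\rho_hG_h^{-1}\nabla P_h^{-1}\Phi f)$, so that
$$
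\||D|^{-1}(\rho_h\Phi f)\|_{L^2}\lesssim\|P_h^{-1/2}\Phi f\|_{L^2}\lesssim\|f\|_{L^2}.
$$
Thus $(1-\chi_0(D))\rho_h\Phi$ has norm $O(\delta)$ on $L^2$. Its norm on $L^\infty$ is bounded independently of $\delta$. By interpolation its norm on $L^q$ is $O(\delta^{2/q})$, and we take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By a partition of unity, $\chi_0$ is a finite sum of functions $\chi$ of the type considered in Section~\ref{waves}. We write
$$
\rho_hu=\one_{Y^c}\,\rho_hu+\one_Y(1-\chi_0(D))(\rho_hu)+\one_Y\chi_0(D)(\rho_hu).
$$
By Lemma~\ref{annulus} and Proposition~\ref{exterior},
$$
\|\rho_hu\|_S\leq C\|\one_{Y^c}u\|_S+\big(\tfrac14+C\eta\big)\|\rho_hu\|_S+C\|u_0\|_{L^2}.
$$
Choose $\eta$ with $C\eta\leq1/4$, and then fix $\eps$. Since $\|\rho_hu\|_S$ is finite, we obtain
\begin{equation}\label{last}
\|u\|_S\leq C\|u_0\|_{L^2}+C\|\one_{Y^c}u\|_S .
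\end{equation}
Letting $\ell\to\infty$ proves \eqref{keyestimate}.

For the last assertion, note that $Y^c$ lies in a ball of radius $r_0/h$, where $r_0=(\Lambda/\eps)^{1/\nu}$. As $\Phi$ maps $L^q$ to $L^\infty$, we have $\|\one_{Y^c}u\|_S\lesssim(r_0/h)^{d/q}\|u\|_S$. For large $h$, the last term of \eqref{last} can therefore be absorbed before we let $\ell\to\infty$. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
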